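\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{The Exact Bound States of the Bianchi-IX Model\\
with No Frozen Degrees of Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Schr\"odinger equation of quantum geometrodynamics in extended phase space was solved by Savchenko, Shestakova and Vereshkov for the Bianchi-IX model with one anisotropy frozen. That model has no bound states. Here the restriction is removed. For the triaxial diagonal model all solutions built from terms $Re^S$, with $R$ and $S$ finite sums of exponentials, are found. There are eight independent ones, at three energies, and four of them are normalizable. For the non-diagonal model infinitely many exact bound states are constructed: one multiplet for every angular momentum $j\ne1$, on two linear trajectories. No other polynomial excitation of the wormhole state solves the equation. The wave packets formed from these states have a periodic geometry and do not collapse.
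\end{abstract}

\section{Introduction}

In the extended phase space approach \cite{SSV1,SSV2} the constraints are not imposed on the wave function of the Universe. The wave function obeys a Schr\"odinger equation, and the eigenvalue of the super-Hamiltonian is attributed to a gravitational vacuum condensate (GVC). In Ref.~\cite{SSV2} this equation was solved for the Bianchi-IX model with the anisotropy $Q^3$ frozen. The stationary solutions are products of Bessel functions and are not normalizable. With $Q^3$ restored the variables no longer separate, and no general solution is known \cite{TKS}.

Some particular solutions are known from work on the Wheeler--DeWitt (WDW) equation. Moncrief and Ryan \cite{MR} found the wormhole state, which is exact when the Hartle--Hawking ordering parameter is $B=\pm6$ (see also \cite{OS}). Bae \cite{Bae} constructed its excitations as asymptotic series, and Berkowitz \cite{Ber} obtained exact excitations for $B=\pm2\sqrt{33}$. Graham and Paternoga \cite{GP,PG} studied exact states of the diagonal and non-diagonal models in a different ordering, which adds a quantum term to the potential. Damour and Spindel \cite{DS} found square-integrable discrete states in the supersymmetric model.

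These works do not determine which closed-form solutions exist. The purpose of this paper is to answer that question for the diagonal model, and to show that the model with an arbitrary homogeneous 3-metric has an infinite family of exact bound states. The two lowest diagonal levels found below are those of Refs.~\cite{MR,Ber}. To my knowledge the third level, the rotating multiplets and both completeness theorems are new.

In Sec.~2 both models are reduced to one equation. In Sec.~3 the exact states are constructed. In Sec.~4 it is proved that no other prefactor can occur, and in Sec.~5 that the diagonal model admits no other exponent. Sec.~6 deals with wave packets and cosmological effects.

\section{The Model Equations}

We use the gauge $\zeta=Q^0=0$ of Ref.~\cite{SSV2}, in which the lapse is proportional to the volume. With a massless scalar field the physical Hamiltonian is $H-\frac12\partial_\phi^2$, where
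$$
H=\tfrac12\left(\partial_{Q^1}^2-\partial_{Q^2}^2-\partial_{Q^3}^2\right)+e^{2Q^1}U_g(Q^2,Q^3).
$$
The scalar field separates, so we study $H\Psi=E\Psi$. Put $(x_1,x_2,x_3)=\frac83(a^2,b^2,c^2)$, that is,
$$
x_{1,2}=\tfrac23\exp(Q^1+Q^2\pm\sqrt3\,Q^3),\qquad x_3=\tfrac23\exp(Q^1-2Q^2).
$$
With $\theta_i=x_i\partial/\partial x_i$ one finds
\begin{equation}\label{Hd}
H=\tfrac32\bigl(\langle x,x\rangle-\langle\theta,\theta\rangle\bigr),\qquad
\langle u,v\rangle=2\sum u_iv_i-\sum u_i\sum v_i .
\end{equation}
The form $\langle\,,\rangle$ has Lorentzian signature.

For an arbitrary homogeneous 3-metric $\eta_{ab}$ let $X=\frac83\eta$, $\tau=\tr X$ and $w=\det X$. In the same gauge, with zero shift, the Lagrangian is
$$
\tfrac1{12}\left[\tr(X^{-1}\dot X)^2-(\tr X^{-1}\dot X)^2\right]-\tfrac32\left(2\tr X^2-\tau^2\right).
$$
We treat two models together: $\kappa=0$, where $X$ is diagonal, and $\kappa=1$, where $X$ is any positive symmetric matrix. Let $\partial$ be the matrix gradient, $dF=\tr(\partial F\,dX)$. Let $D=\tr(X\partial)$ be the Euler operator, and $L=\;:\!\tr(X\partial X\partial)\!:$, where colons mean that all derivatives stand on the right. The Laplace--Beltrami ordering gives
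\begin{equation}\label{H}
H=\tfrac32\left(2\tr X^2-\tau^2-\Box\right),\qquad
\Box=2\Delta-D^2,\qquad \Delta=L+(1+\kappa)D .
\end{equation}
Here $\Delta$ is the Laplacian of the metric $\tr(X^{-1}dX)^2$, and $H$ is symmetric for the measure $w^{-1-\kappa}dX$. For $\kappa=0$ this is (\ref{Hd}), with the measure ${\rm const}\cdot d^3Q$. For $\kappa=1$ the minisuperspace is homogeneous, so a curvature term in the ordering would only shift $H$ by a constant.

For $\kappa=1$, $H$ commutes with the rotations $X\to OXO^T$, whose generators are the momentum constraints. We treat them as the extended phase space approach treats the Hamiltonian constraint: they are conserved but not set to zero. States are then labelled by an angular momentum $j$. For $\kappa=0$ we put $j=0$ in all formulas.

Now introduce the cofactor matrix
$$
Y=wX^{-1}=s\,\mathbf 1+Z,\qquad \tr Z=0,\qquad r^2=\tr Z^2 .
$$
In the diagonal case its entries are $y_1=x_2x_3$, etc., the variables in which the flow of Ref.~\cite{BGPP} is a straight line. We have
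\begin{equation}\label{w2}
w^2=\det Y=s^3-\tfrac12r^2s+\det Z .
\end{equation}
We seek the wave function in the form
\begin{equation}\label{Phi}
\Psi=\Phi\,G,\qquad \Phi=w^{\sigma}e^{-\tau},\qquad \sigma=\kappa+\tfrac12 .
\end{equation}

Define $\Gamma$ by $\Box(FG)=F\Box G+G\Box F+2\Gamma(F,G)$. Then $\Box\tau=2\sigma\tau$, and $\Gamma(\tau,\cdot)$ is the derivative along the vector field $2X^2-\tau X$. This field sends $\tau$ to $2\tr X^2-\tau^2$, $w$ to $-\tau w$, and $Y$ to $-2w\mathbf 1$. Hence
\begin{equation}\label{Gam}
\Gamma(\tau,G)=-2w\,\partial_sG,\qquad
H\Psi=-\tfrac32\Phi\left(w^{-\sigma}\Box\,w^\sigma+4w\,\partial_s\right)G,
\end{equation}
where $\partial_s$ is taken at fixed $Z$.

Write $\Delta=\Delta_0+D^2/3$, where $\Delta_0$ acts on the unimodular part of $X$. The map $X\to Y$ inverts the unimodular part. Inversion is an isometry, so $\Delta_0$ keeps its form, while $D_X=2D_Y$. From now on $D$ and $L$ refer to $Y$. Then $w^{-\sigma}\Box w^\sigma=2\Delta_0-(2D+3\sigma)^2/3$, and $H\Psi=E\Psi$ becomes
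\begin{equation}\label{main}
(\cL-\varepsilon)G=w\,\partial_sG,\qquad E=\tfrac92\sigma^2+6\varepsilon,
\end{equation}
\begin{equation}\label{cL}
\cL=-\tfrac12\Delta_0+\tfrac13D^2+\sigma D=\tfrac12\left(D^2+\kappa D-L\right).
\end{equation}
The first form of $\cL$ shows that
\begin{equation}\label{shift}
\cL(w^\nu F)=w^\nu\left(\cL+\nu D+\tfrac34\nu^2+\tfrac32\sigma\nu\right)F .
\end{equation}

\section{The Exact Solutions to the Schr\"odinger Equation}

The right-hand side of (\ref{main}) vanishes on polynomials $P(Z)$, so we first compute $\cL$ on them. The matrix $Z$ ranges over a space of dimension $N=2+3\kappa$. With $\partial$ now the traceless gradient, put
$$
L_0=\tr\partial^2,\qquad L_1=\tr(Z\partial^2),\qquad L_2=\;:\!\tr(Z\partial Z\partial)\!:\,,\qquad K=\tr(Z^2\partial).
$$
Then $LP=(L_2+2sL_1+s^2L_0)P$. The operator $L_0$ is the flat Laplacian, and $K$ is the derivative along $Z^2-\frac13r^2\mathbf 1$.

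In orthonormal coordinates $L_1=d_{\alpha\beta\gamma}Z_\alpha\partial_\beta\partial_\gamma$ and $K=d_{\alpha\beta\gamma}Z_\alpha Z_\beta\partial_\gamma$, with $d_{\alpha\beta\gamma}$ symmetric and traceless. We shall use the positive scalar product $(P,P')=\bar P(\partial)P'|_{Z=0}$ on polynomials. In it
\begin{equation}\label{adj}
L_0^\dagger=r^2,\qquad L_1^\dagger=K .
\end{equation}

Traceless symmetric $3\times3$ matrices satisfy $2\tr A^4=(\tr A^2)^2$. Polarization gives
$$
6\tr(ACAC)=\tr A^2\tr C^2+2(\tr AC)^2-2\,|[A,C]|^2,\qquad |M|^2=\tr M^TM .
$$
We apply this with $A=Z$, $C=\partial$. For $\kappa=0$ the commutator vanishes. For $\kappa=1$ the generators of rotations are $\ell_a=\tr(\Omega_a[Z,\partial])$, where $(\Omega_a)_{bc}=\epsilon_{abc}$. Since $Z$ has spin 2,
$$
-j(j+1)=\sum\ell_a^2=2:\!|[Z,\partial]|^2\!:-\,6D .
$$
So on a homogeneous polynomial of degree $d$ and spin $j$,
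$$
L_2=\tfrac16r^2L_0+\tfrac13d(d-1)+\tfrac16j(j+1)-\kappa d .
$$
Substitution into (\ref{cL}) yields
\begin{equation}\label{LP}
\cL P=\varepsilon_0P-sL_1P-\left(\tfrac12s^2+\tfrac1{12}r^2\right)L_0P,
\end{equation}
\begin{equation}\label{e0}
\varepsilon_0(d,j)=\tfrac13d^2+\tfrac16d+\kappa d-\tfrac1{12}j(j+1).
\end{equation}
Every such polynomial with
\begin{equation}\label{ker}
L_0P=L_1P=0
\end{equation}
is therefore an exact solution of (\ref{main}), with $\varepsilon=\varepsilon_0$. Let us solve (\ref{ker}) completely.

\medskip\noindent\emph{The diagonal model.} Put $z=y_1+e^{2\pi i/3}y_2+e^{4\pi i/3}y_3$. Then $r^2\propto z\bar z$, $\tr Z^3\propto z^3+\bar z^3$, and
$$
L_0\propto\partial_z\partial_{\bar z},\qquad
L_1\propto z\partial_{\bar z}^2+\bar z\partial_z^2,\qquad
K\propto z^2\partial_{\bar z}+\bar z^2\partial_z .
$$
A harmonic polynomial of degree $d$ is $Az^d+C\bar z^d$. The operator $L_1$ sends it to a multiple of $d(d-1)(A\bar zz^{d-2}+Cz\bar z^{d-2})$. This vanishes only for $d\le1$, or for $d=3$ with $C=-A$. The solutions of (\ref{ker}) are thus spanned by $1$, $z$, $\bar z$ and
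$$
V=(y_1-y_2)(y_2-y_3)(y_3-y_1)\propto z^3-\bar z^3 .
$$
Among the homogeneous solutions, only multiples of $1$ and $V$ are annihilated by $K$.

\medskip\noindent\emph{The general model.} It suffices to find the highest-weight vectors. Let $\xi=(1,i,0)^T$ and
$$
J=\tr Z^3,\qquad f=\xi^TZ\xi,\qquad g=\xi^TZ^2\xi,\qquad T=\det(\xi,Z\xi,Z^2\xi).
$$
The spin-2 representation is the space of binary quartics, so we may use the classical theorem on their covariants \cite{GY}. It states that the algebra of highest-weight vectors has five generators, with $(d,j)=(2,0)$, $(3,0)$, $(1,2)$, $(2,2)$, $(3,3)$, and that the square of the last is a polynomial in the other four. These generators are $r^2,J,f,g,T$. The highest-weight vectors are therefore spanned by the monomials
\begin{equation}\label{mon}
r^{2i_1}J^{i_2}f^{i_3}g^{i_4}T^{i_5},\quad i_5\le1,\qquad\text{with}\quad 2d-j=4i_1+6i_2+2i_4+3i_5 .
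\end{equation}

The number $2d-j$ equals $0$ only for $f^l$ and $3$ only for $f^lT$. It is never negative and never equals $1$. The operators $L_0$ and $L_1$ commute with rotations and lower it by $4$ and $2$. Hence both annihilate $f^l$ and $f^lT$.

To exclude the other values, use $\xi^T\xi=0$ and $Z^3=\frac12r^2Z+\frac13J\mathbf 1$. They give
$$
Kr^2=2J,\qquad Kf=g,\qquad Kg=\tfrac13r^2f,\qquad KT=0 .
$$
For any polynomial $F$ we have $2JF=K(r^2F)-r^2KF$. For $i_4\ge1$, the polynomial $K(f^{i_3+1}g^{i_4-1}T^{i_5})$ equals $(i_3+1)f^{i_3}g^{i_4}T^{i_5}$ plus a multiple of $r^2$. So every monomial (\ref{mon}) with $2d-j\ne0,3$ has the form $r^2F_1+KF_2$. By (\ref{adj}) it is orthogonal to all solutions of (\ref{ker}). A highest-weight solution with $2d-j\ne0,3$ is then orthogonal to itself and vanishes.

Thus the highest-weight solutions of (\ref{ker}) are $f^l$ and $f^lT$, $l\ge0$. Only $1$ and $T$ are annihilated by $K$. Since $\xi$ is null, $Z$ may be replaced by $Y$ in $f$ and $T$.

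\medskip\noindent\emph{Normalizability.} The prefactors found are polynomials in $X$, and $\Phi^2w^{-1-\kappa}=w^\kappa e^{-2\tau}$. So $\Psi$ is square integrable, and so is its gradient in the metric $\tr(X^{-1}dX)^2$.

Take $\chi\in C_0^\infty(\mathbb R)$ equal to $1$ near $0$, and put $\chi_k=\chi(k^{-1}\ln(\tau+\tr X^{-1}))$. These cutoffs have compact support. The function $\ln(\tau+\tr X^{-1})$ has bounded gradient, and $\Box$ applied to it is bounded. Hence $\|[H,\chi_k]\Psi\|=O(1/k)$, and $\Psi$ lies in the domain of the closure of $H|_{C_0^\infty}$. As $H$ is real, it has self-adjoint extensions, and $\Psi$ is an eigenvector of each of them.

With (\ref{main}) and (\ref{e0}) we have proved the following.

\begin{theorem}
The diagonal model has the bound states $\Psi=(x_1x_2x_3)^{1/2}e^{-\tau}G$, with
\begin{equation}\label{list0}
\begin{array}{ll}
G=1, & E=9/8,\\[2pt]
G=x_3(x_1-x_2),\quad x_1(x_2-x_3), & E=33/8,\\[2pt]
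G=x_1x_2x_3(x_1-x_2)(x_2-x_3)(x_3-x_1),\quad & E=177/8 .
\end{array}
\end{equation}
The general model has a multiplet of $2j+1$ bound states for every integer $j\ge0$ except $j=1$. Its highest-weight member is $\Psi=(\det X)^{3/2}e^{-\tr X}G$, with
\begin{equation}\label{list1}
\begin{array}{lll}
G=(\xi^TY\xi)^{j/2}, & E=\frac{81}8+3j, & j\text{ even},\\[4pt]
G=(\xi^TY\xi)^{(j-3)/2}\det(\xi,Y\xi,Y^2\xi), & E=\frac{201}8+6j, & j\text{ odd}.
\end{array}
\end{equation}
\end{theorem}

The levels (\ref{list0}) are embedded in the spectrum, which fills the real line. Indeed, the potential is uniformly small where all $x_i$ are small. That region contains arbitrarily large balls in $Q$-space, and plane waves there take every real energy.

The polynomial $V$ is the leading term of Bae's approximate $(0,3)$ state \cite{Bae}; here it gives an exact state. The $j=0$ member of (\ref{list1}) is the counterpart, in our ordering, of the wormhole state of Ref.~\cite{PG}.

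\section{The Admissible Prefactors}

We now show that these lists cannot be extended by adding lower-order terms to $G$. Let
$$
\cR=\mathbb C[Y]\oplus w\,\mathbb C[Y],
$$
graded by $\deg Y=1$ and $\deg w=3/2$. The operator $\cL$ preserves the degree, and $w\partial_s$ raises it by $1/2$.

One observation will be used repeatedly. Let $F\neq0$ be a polynomial of degree $m$ in $s$. By (\ref{w2}), $w\partial_s(wF)$ is a polynomial of degree exactly $m+2$ in $s$. For $m=0$ it is
\begin{equation}\label{obs}
w\partial_s(wF)=\left(\tfrac32s^2-\tfrac14r^2\right)F .
\end{equation}

\medskip\noindent\emph{The first obstruction.} Let $G\in\cR$ be a nonzero solution of (\ref{main}). For $\kappa=1$ we may take it to be a highest-weight vector of spin $j$. Its top component is annihilated by $\partial_s$, so it is a polynomial $P(Z)$, of degree $d$ say. Write
$$
G=P+wP_1+P_2+wP_3+\dots,
$$
with terms of degrees $d$, $d-\frac12$, $d-1$, $d-\frac32,\dots$

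In degree $d$ the equation reads $(\cL-\varepsilon)P=w\partial_s(wP_1)$. By (\ref{LP}) the left side is at most quadratic in $s$, so $P_1$ does not depend on $s$. Comparing powers of $s$ in (\ref{LP}) and (\ref{obs}), we get
\begin{equation}\label{three}
P_1=-\tfrac13L_0P,\qquad L_1P=0,\qquad r^2L_0P=6(\varepsilon_0-\varepsilon)P .
\end{equation}

Consider the polynomials $r^{2q}h$, with $h$ harmonic of degree $p=d-2q$. On them $r^2L_0$ has the eigenvalue $2q(2d-2q+N-2)$, which increases strictly for $0\le q\le d/2$. Hence $P=r^{2q}h$ for a single $q$. The condition $L_1P=0$ becomes
\begin{equation}\label{L1}
r^4L_1h+4q\,r^2Kh+4q(q-1)\,h\tr Z^3=0 .
\end{equation}

Suppose $q\ge2$. Then $r^2$ divides $h\tr Z^3$. The polynomials $r^2$ and $\tr Z^3$ are coprime, as their restrictions to diagonal matrices show. So $r^2$ divides $h$, which is impossible for a nonzero harmonic polynomial.

\medskip\noindent\emph{The second obstruction.} Suppose $q=1$, and put $v=L_1h$. Then $r^2v+4Kh=0$. For harmonic $h$ we have $L_0Kh=4v$, so $L_0(r^2v)+16v=0$. The scalar product with $v$ gives $v=0$, and then $Kh=0$. By Sec.~3, $h$ is a multiple of $1$, $V$ or $T$, and $\cL h=\varepsilon_hh$ with $\varepsilon_h=\varepsilon_0(p,j)$.

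Put
$$
\delta=\tfrac13p+\tfrac12(1+\kappa)>0 .
$$
Since $L_0(r^2h)=(2N+4p)h$, Eqs.~(\ref{three}) and (\ref{e0}) give
$$
P_1=c_0h\quad(c_0\ne0),\qquad \varepsilon=\varepsilon_h+2\delta .
$$
Because $Kh=0$, we have $L(sh)=sLh+\frac23\tr(Y^2\partial h)=sLh+\frac43p\,sh$. Together with (\ref{cL}) and (\ref{shift}) this yields
$$
\cL(sh)=(\varepsilon_h+\delta)\,sh,\qquad \cL(wh)=(\varepsilon_h+3\delta)\,wh .
$$

In degree $d-\frac12$ the equation now reads $\partial_sP_2=\delta c_0h$. So $P_2=\delta c_0\,sh+\tilde P(Z)$. In degree $d-1$ it reads
$$
-\delta^2c_0\,sh+(\cL-\varepsilon)\tilde P=w\partial_s(wP_3).
$$
As before, $P_3$ does not depend on $s$, so the right side has no term linear in $s$. By (\ref{LP}) this requires $L_1\tilde P=-\delta^2c_0h$. But $(h,L_1\tilde P)=(Kh,\tilde P)=0$, a contradiction.

Only $q=0$ remains. Then $P$ satisfies (\ref{ker}) and $\varepsilon=\varepsilon_0$, so $P$ is itself a solution. Subtract it from $G$ and repeat. It follows that every solution in $\cR$ is a linear combination of those found in Sec.~3.

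\medskip\noindent\emph{Reduction to $\cR$ for $\kappa=0$.} By an \emph{exponential sum} we mean a finite sum $\sum c_nx^n$, where $x^n=x_1^{n_1}x_2^{n_2}x_3^{n_3}$ and $n\in\mathbb C^3$. This is the same as a finite sum of exponentials of linear forms in $Q^a$, or a finite sum $\sum c_ky^k$.

Note first that
\begin{equation}\label{pol}
\text{an exponential sum annihilated by $\partial_s=\textstyle\sum\partial/\partial y_i$ is a polynomial in $y$.}
\end{equation}
To see this, take the lowest exponent $m$ of $y_1$ in a given class modulo $\mathbb Z$. Terms with $y_1^{m-1}$ come only from $\partial/\partial y_1$ and carry the factor $m$, so $m=0$. The same holds for $y_2$ and $y_3$.

Let an exponential sum $G$ solve (\ref{main}). The equation links only exponents that differ by the lattice $\Lambda=\mathbb Z^3\cup(\mathbb Z+\frac12)^3$. We may therefore assume that all exponents lie in one class modulo $\Lambda$. By (\ref{pol}) the top component of $G$ is a polynomial, so this class is $\Lambda$ itself. Let $m$ be the lowest exponent of $y_1$ in $G$. The terms with $y_1^{m-1/2}$ in (\ref{main}) come only from $w\,\partial/\partial y_1$, and they force $m=0$. The same holds for $y_2$ and $y_3$, so $G\in\cR$.

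\medskip\noindent\emph{Reduction to $\cR$ for $\kappa=1$.} Let $G$ be a complex power of $w$ times a nonzero polynomial in $X$. Since $X=w^{-1}\operatorname{adj}Y$, we can write $G=w^\nu(A+wC)$ with $A,C\in\mathbb C[Y]$. By adjusting $\nu$ we arrange that $\det Y$ does not divide $A$.

By (\ref{shift}), all terms of (\ref{main}) lie in $w^\nu\cR$, except possibly $\frac12\nu w^{\nu-1}A\,\partial_s\det Y$. So $\det Y$ divides $\nu A\,\partial_s\det Y$. The determinant of a symmetric matrix is irreducible, hence $\nu=0$ and $G\in\cR$.

We have proved:

\begin{theorem}
In the diagonal model, a solution $Re^{-\tau}$ with $R$ an exponential sum is a linear combination of the states (\ref{list0}). In the general model, a solution $(\det X)^\nu R(X)e^{-\tr X}$, with $\nu\in\mathbb C$ and $R$ a polynomial, belongs to one of the multiplets (\ref{list1}).
\end{theorem}

For the last statement, note that the levels (\ref{list1}) are all distinct.

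\section{The Admissible Exponents}

In the diagonal model the factor $e^{-\tau}$ need not be assumed. Let $\Psi=Re^S$, where $R\ne0$ is an exponential sum and $S$ is an exponential sum with real exponents and no constant term. The coefficients may be complex. The Schr\"odinger equation is
\begin{equation}\label{RS}
RW+2\langle\theta S,\theta R\rangle+R\langle\theta,\theta\rangle S+\left(\langle\theta,\theta\rangle+\tfrac23E\right)R=0,
\end{equation}
$$
W=\langle\theta S,\theta S\rangle-\langle x,x\rangle .
$$
We shall prove that $S=\pm\tau$. The tool is the Newton polytope, which Dancer and Wang \cite{DW} used to classify superpotentials of the classical Einstein equations.

Equation (\ref{RS}) preserves the imaginary parts of exponents, so we may assume that all exponents of $R$ have the same imaginary part. For a real linear form $\ell$, let $\deg_\ell$ be the largest value of $\ell$ on the real parts of the exponents of a sum. Degrees add under multiplication, so (\ref{RS}) implies
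\begin{equation}\label{deg}
\deg_\ell W\le\max(0,\deg_\ell S).
\end{equation}

Let $\Pi$ be the convex hull of $0$, the basis vectors $e_1,e_2,e_3$ and the exponents of $S$. For a face $F$ of $\Pi$, let $S_F$ be the part of $S$ with exponents in $F$. Let $x_F$ be the vector $x$ with $x_i$ replaced by zero whenever $e_i\notin F$. If $0\notin F$, then $F$ is the set where some $\ell$ attains a positive maximum $\ell_F$ on $\Pi$. By (\ref{deg}) the terms of degree $2\ell_F$ in $W$ cancel:
\begin{equation}\label{face}
\langle\theta S_F,\theta S_F\rangle=\langle x_F,x_F\rangle .
\end{equation}

\medskip\noindent\emph{The polytope is a simplex.} Call a vertex of $\Pi$ \emph{extra} if it is not one of $0,e_1,e_2,e_3$. By (\ref{face}) an extra vertex $n$ is a null vector. In terms of $\mu_i=\langle n,e_i\rangle=2n_i-\sum_kn_k$ this means
\begin{equation}\label{null}
\mu_1\mu_2+\mu_2\mu_3+\mu_3\mu_1=0 .
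\end{equation}
Consider an edge $F$ at $n$ that does not contain $0$. There are three cases.

(i) $F$ contains no $e_i$. Its other end $n'$ is then extra, and $n,n'$ are linearly independent. We have $\theta S_F=An+A'n'$ with nonzero sums $A,A'$. Equation (\ref{face}) gives $AA'\langle n,n'\rangle=0$. This is impossible, because independent null vectors of a Lorentzian form are not orthogonal.

(ii) $F$ contains $e_i$ and $e_k$, $i\ne k$. The only null point on their line is their midpoint, which is not a vertex. This case is impossible too.

(iii) $F$ contains exactly one $e_i$. Write $S_F=\sum c_tx^{n(t)}$, where $n(t)=(1-t)e_i+tn$ and $c_1\ne0$. Then
$$
\theta S_F=Ae_i+A'n,\qquad A=\sum(1-t)c_tx^{n(t)},\qquad A'=\sum tc_tx^{n(t)} .
$$
Equation (\ref{face}) reads $A(A+2\mu_iA')=x_i^2$, so both factors are monomials. If $\mu_i=0$, then $A=\pm x_i$ and $F=[n,e_i]$. If $\mu_i\ne0$, then $S_F$ has just two terms, at $t=1$ and at some $t=t_0$, and $1-t_0+2\mu_it_0=0$. The exponent of the product gives $t_0=-1$. Thus $\mu_i=1$, and the other end of $F$ is the extra vertex $2e_i-n$.

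At least three edges meet at $n$. At most one of them contains $0$, and at most one contains a given $e_i$. So every extra vertex has $\mu_i\in\{0,1\}$ for at least two indices $i$.

Suppose an edge of type (iii) with $\mu_1=1$ occurs, and say $\mu_2\in\{0,1\}$. By (\ref{null}), $\mu_3$ is $0$ or $-\frac12$. At the other end $2e_1-n$ the values are $(1,-2-\mu_2,-2-\mu_3)$. Only one of them lies in $\{0,1\}$, a contradiction.

Hence $n$ has two edges with $\mu_i=0$, say for $i=1,2$. Then $n_3=0$, $n_1=n_2$ and $\mu_3\ne0$. The edges at $n$ are $[n,e_1]$, $[n,e_2]$ and at most one edge through $0$. They all lie in the plane $n_3=0$, which is impossible at a vertex of a three-dimensional polytope.

So there are no extra vertices. All exponents of $S$ satisfy $n_i\ge0$ and $\sum n_i\le1$.

\medskip\noindent\emph{The terms of degree one.} Let $S_1$ be the part of $S$ with $\sum n_i=1$, and put $x_{1,2}=\rho e^{\pm u}$. On the edge $[e_1,e_2]$, Eq.~(\ref{face}) reads $(\partial_uS_F)^2=(x_1-x_2)^2$. Hence $S_F=\pm(x_1+x_2)+\gamma\rho$ with a constant $\gamma$. The other two edges are similar, so $x_1,x_2,x_3$ all enter $S_1$ with the same coefficient $\pm1$. The substitution $x_i\to e^{i\pi}x_i$ is a symmetry of $H$, so we may take the plus sign. Write
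$$
S_1=\rho\,(2\cosh u+\gamma)+x_3^\nu C(\rho,u)+\dots,\qquad C\ne0,\quad 0<\nu\le1,
$$
where the dots denote higher powers of $x_3$. The coefficient of $x_3^\nu$ in (\ref{face}), for the triangle $e_1e_2e_3$, gives
\begin{equation}\label{C}
2\sinh u\,\partial_uC-\nu(2\cosh u+\gamma)C=
\begin{cases}0,&\nu<1,\\ -2\cosh u,&\nu=1.\end{cases}
\end{equation}
If $\nu=1$, then $C=1$ and $\gamma=0$, so $S_1=\tau$.

Suppose $\nu<1$. The function $C$ is entire in $u$. By (\ref{C}) its orders of vanishing at $u=0$ and $u=i\pi$ are $\nu(1+\gamma/2)$ and $\nu(1-\gamma/2)$. These are non-negative integers with sum $2\nu<2$, so one of them is zero. Thus $2\cosh u+\gamma$ vanishes at a point $u_0\in\{0,i\pi\}$. (This is the case of the Hartle--Hawking type solutions of the Hamilton--Jacobi equation.)

To exclude this case, take the lowest power of $x_3$ in (\ref{RS}). Let $R=x_3^{\nu'}R_0+\dots$, and let $S_0$ be the part of $S$ free of $x_3$. Then
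$$
R_0W_0+2\,\partial_uS_0\,\partial_uR_0-2\nu'R_0\,\rho\partial_\rho S_0+R_0\,\partial_u^2S_0+\dots=0,
$$
where $W_0=(\partial_uS_0)^2-(x_1-x_2)^2$, and the omitted terms do not raise the degree in $\rho$. So $W_0$ has degree at most $1$ in $\rho$.

The difference $\partial_uS_0-(x_1-x_2)$ contains only powers of $\rho$ strictly between $0$ and $1$. If it were nonzero, $W_0$ would have degree greater than $1$. Hence it vanishes and $W_0=0$. The coefficient $\tilde R(u)$ of the highest power of $\rho$ in $R_0$ then obeys
$$
2\sinh u\,\tilde R'-\nu'(2\cosh u+\gamma)\tilde R+\cosh u\,\tilde R=0 .
$$
At $u_0$ this requires $\tilde R$ to have order $-\frac12$. That is impossible for an entire function. Therefore $S_1=\tau$.

\medskip\noindent\emph{The terms of lower degree.} Suppose $S\ne\tau$, and let $S'$ be the top homogeneous part of $S-\tau$. Its degree $d'$ in $x$ lies strictly between $0$ and $1$. By (\ref{Gam}) the part of $W$ of degree $1+d'$ is $-4w\,\partial_sS'$, and it vanishes by (\ref{deg}). By (\ref{pol}), $S'$ is a polynomial in $y$. Its degree in $x$ is then an even integer, a contradiction. So $S=\pm\tau$.

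\medskip\noindent\emph{Sums of such terms.} The functions $e^S$ with different $S$ are linearly independent over the exponential sums. Otherwise, take a shortest relation, divide it by its first term and differentiate. This shows that some $e^{S-\tilde S}$ with $S\neq\tilde S$ is a quotient of exponential sums. But on a generic complex line in $Q$-space the former is an entire function of infinite order, and the latter has order at most one.

So in a finite sum of terms $Re^S$ with distinct $S$, each term must be a solution. Theorem~2 and the symmetry $x_i\to e^{i\pi}x_i$ now give the full answer.

\begin{theorem}
Let $\Psi\ne0$ be a finite sum of terms $Re^S$, where $R$ and $S$ are exponential sums and $S$ has real exponents. Suppose that $H\Psi=E\Psi$ in the diagonal model, with $E\in\mathbb C$. Then $E$ is $9/8$, $33/8$ or $177/8$, and
$$
\Psi=(x_1x_2x_3)^{1/2}\left(G_-e^{-\tau}+G_+e^{\tau}\right),
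$$
where $G_\pm$ are linear combinations of the polynomials (\ref{list0}) for that energy. The solution is normalizable if and only if $G_+=0$.
\end{theorem}

This also settles the corresponding question for the vacuum WDW equation. In Misner's variable $\alpha=Q^1/2$, the Hartle--Hawking ordering replaces $\partial_\alpha^2$ by $\partial_\alpha^2-B\partial_\alpha$ \cite{Bae}. After removing a factor $e^{B\alpha/2}$, the WDW equation is $H\Psi=(B^2/32)\Psi$. So it has a solution of the above form exactly when
$$
B=\pm6,\qquad B=\pm2\sqrt{33},\qquad B=\pm2\sqrt{177}.
$$
The first two pairs are those of Refs.~\cite{MR,Ber}. The third completes the list.

\section{The Wave Packets and Cosmological Effects}

Let $\psi_n$ be orthonormal bound states from Theorem~1, in either model. Let $\chi_n(\phi,t)$ be free wave packets of the scalar field with $\sum\|\chi_n\|^2=1$. Then
\begin{equation}\label{pack}
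\Psi(X,\phi,t)=\sum_n\psi_n(X)\,e^{-iE_nt}\,\chi_n(\phi,t)
\end{equation}
is an exact normalized solution of the time-dependent Schr\"odinger equation. The GVC parameter of a component with scalar momentum $\varrho$ is $E_n+\frac12\varrho^2$. As $E_n>0$, these states belong to the third regime of Ref.~\cite{SSV2}, that of negative energy density. In the frozen model the scale factor $c$ tends to zero in this regime. The packets (\ref{pack}) behave differently.

\medskip\noindent 1. \emph{The geometry is periodic.} In each model all differences $E_n-E_m$ are multiples of $3$, and the overlaps of the $\chi_n$ do not depend on $t$. So the density matrix of the geometry has period $2\pi/3$.

\medskip\noindent 2. \emph{The Universe does not collapse.} For a finite sum (\ref{pack}), the probability density of $X$ is bounded by $w^\kappa e^{-2\tau}$ times a fixed polynomial. Hence $\langle w^{-\nu}\rangle$ is bounded uniformly in $t$ for every $0<\nu<1+\kappa$. The volume is proportional to $w^{1/2}$. The probability of a volume smaller than $v$ is therefore at most ${\rm const}\cdot v^{2\nu}$ at all times.

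\medskip\noindent 3. \emph{The mean size is quantized.} In a stationary state with $\deg G=d$, the function $|\Psi|^2e^{2\tau}$ is homogeneous of degree $6\sigma+4d$ in $X$, and the measure is scale invariant. So $\tau$ has a gamma distribution, and
$$
\langle\tr\eta\rangle=\tfrac38(3\sigma+2d).
$$
Along each trajectory (\ref{list1}) this grows linearly with $j$, so the bound states reach arbitrarily large sizes.

\medskip\noindent 4. \emph{The released anisotropy oscillates.} In the lowest diagonal state $\psi_0$, the $x_i$ are independent exponential random variables with mean $\frac12$. The state $\psi_1=2x_3(x_1-x_2)\psi_0$ is then normalized. For the packet $(\psi_0+e^{-3it}\psi_1)/\sqrt2$ one finds
$$
\langle a^2-b^2\rangle=\tfrac3{16}\cos3t .
$$
This is an exact standing wave in the degree of freedom that was frozen in Ref.~\cite{SSV2}.

\medskip
The levels and the period refer to the gauge of Sec.~2, as does the spectrum in Ref.~\cite{SSV2}. If the momentum constraints are imposed, only the $j=0$ member of (\ref{list1}) survives; the diagonal results are unaffected. Finally, Theorems~2 and~3 concern solutions in closed form. Whether $H$ has further bound states that are not of this form remains open.

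\end{document}
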